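# Cooling limits of a trapped ion in a quantum gas: the Fermi sea as the optimal coolant at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far an ideal quantum gas can cool a heavy ion in a radiofrequency trap. We derive a Lindblad master equation that is of leading order in the atom-ion mass ratio but exact in the atom-ion potential. From it we prove that, for any potential, every Bose, Boltzmann or Fermi gas at nonzero temperature is outperformed by a zero-temperature Fermi sea of suitable density. At fixed s-wave scattering length, the lowest phonon number scales with the Mathieu parameter as $q^{1/2}$ for bosons and as $q$ for fermions. Finally, an empty, narrow Feshbach resonance just above the Fermi energy removes the micromotion limit. Without background scattering the phonon number vanishes linearly with the resonance width, whereas a condensate gains nothing from the resonance.

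## I. Introduction

A trapped ion in an ultracold gas is a controllable quantum impurity [1]. Experiments with fermionic lithium have reached the s-wave regime [2] and resolved atom-ion Feshbach resonances [3,4]. The main obstacle to further cooling is micromotion, through which the trap does work during collisions.

Classically, micromotion limits the ion energy even for a gas at zero temperature [5]. Simulations with optimised traps predict about one residual phonon, and a qualitative Floquet argument shows that the heating persists in quantum mechanics [6]. Recent many-atom simulations are also classical [7].

A quantum master equation was derived by Krych and Idziaszek [8]. Oghittu, Johannsen, Gerritsma and Negretti [9] extended it to Fermi gases and partially condensed Bose gases. They found numerically, for selected parameters, that fermions cool better than bosons and that the ion energy has a minimum at nonzero gas temperature. These works, like the later study of a free ion [10], use the first Born approximation, which cannot describe a resonance. They leave open whether the advantage of fermions is general, how large it can be, and whether the residual excitation is unavoidable.

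Here we answer these questions for a heavy ion. We retain the Lamb-Dicke expansion of Refs. [8,9], but perform it around the exact scattering states of the atoms. We then prove that a Fermi sea is the best ideal coolant for any potential. For s-wave scattering we obtain the optimal phonon numbers for both statistics and show that their ratio diverges as $q\to0$. We also identify a resonant configuration in which the phonon number tends to zero at fixed trap parameters.

Several tools are borrowed. The Floquet-Markov solution of a parametric oscillator with a *prescribed* bath spectrum is known [11,12], and Ref. [12] shows that shaping this spectrum changes the stationary state. Expanding around a static scatterer is standard for electronic friction [13]. Our s-wave matrix element has the form known from free-free radiative transitions [14], and thermal response functions were written as averages over Fermi seas in Ref. [15]. Resonances have been proposed as energy filters for cooling gases and nanomechanical modes [16]. The new results are the comparison of coolants, the bounds, and the removal of the micromotion limit.

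Section II introduces the interaction, Sec. III the master equation and Sec. IV its stationary state. The results are derived in Sec. V, and Sec. VI summarises them and their scope. Technical steps are given in the appendices. We set $\hbar=k_{\rm B}=1$.

## II. Atom-ion interaction potential

*Force kernel.* Let $h=\mathbf p^2/2m+V(|\mathbf x|)$ describe an atom of mass $m$ near an ion held at the origin. Its scattering states $\psi_{\mathbf k}$ have unit incident amplitude and energy $\varepsilon=k^2/2m$. The density of states is $\varrho(\varepsilon)=mk/2\pi^2$. The force on the ion along $\xi=x,y,z$ is $F_\xi=\partial_\xi V=i[p_\xi,h]$. We define

$$
K(\varepsilon,\varepsilon')=\varrho(\varepsilon)\varrho(\varepsilon')\,\overline{|\langle\psi_{\mathbf k'}|F_\xi|\psi_{\mathbf k}\rangle|^2}\ \ge 0, \tag{1}
$$

where the bar averages over the directions of both wave vectors.

We assume that the averaged matrix element is continuous down to zero energy, polynomially bounded, and not identically zero at the energy transfers considered. Continuity and boundedness hold for smooth potentials with finite scattering length, such as the regularised polarisation potential of Refs. [8,9]. Replacing $\psi_{\mathbf k}$ by plane waves gives the Born approximation used there.

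*s-wave scattering.* For a zero-range interaction of arbitrary strength, Appendix A gives

$$
K(\varepsilon,\varepsilon')=\frac{4m^2}{3\pi^2}\sqrt{\varepsilon\varepsilon'}\,\Big[\varepsilon'|f(\varepsilon)|^2+\varepsilon|f(\varepsilon')|^2\Big], \tag{2}
$$

where the full scattering amplitude $f$ and the phase shift $\delta$ obey

$$
|f(\varepsilon)|^2=\frac{\sin^2\delta(\varepsilon)}{k^2}=\frac{a(\varepsilon)^2}{1+k^2a(\varepsilon)^2}. \tag{3}
$$

We shall use a constant $a<0$, as well as the two-channel model of a Feshbach resonance [17],

$$
a(\varepsilon)=a_{\rm bg}+\frac{\gamma_0}{\varepsilon-\varepsilon_r},\qquad a_{\rm bg}\le0,\quad\gamma_0,\varepsilon_r>0. \tag{4}
$$

Neither model has a bound state.

## III. Trapped ion master equation

### A. System plus bath Hamiltonian

The ion has mass $M$, position $\hat{\mathbf r}$ and momentum $\hat{\mathbf P}$. The Hamiltonian is

$$
\hat H=\hat H_S(t)+\sum_j\Big[\frac{\mathbf p_j^2}{2m}+V(|\mathbf x_j-\hat{\mathbf r}|)\Big],\qquad
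\hat H_S=\sum_\xi\Big[\frac{\hat P_\xi^2}{2M}+\frac{M\Omega^2}{8}(a_\xi-2q_\xi\cos\Omega t)\,\hat r_\xi^2\Big]. \tag{5}
$$

We work in the first stability region and omit the index $\xi$ where possible. The Mathieu equation has the solution $u(t)=\sum_sC_se^{i\omega_st}$, with $\omega_s=\omega+s\Omega$, secular frequency $0<\omega<\Omega/2$, and real $C_s$ [18]. We choose $C_0=1$ and write $c_s=C_s^2$. These weights decay faster than exponentially in $|s|$. Without the gas,

$$
\hat r(t)=\frac{\hat A\,u^*(t)+\hat A^\dagger u(t)}{\sqrt{2M\nu}},\qquad\nu=\sum_sc_s\omega_s>0,\qquad[\hat A,\hat A^\dagger]=1. \tag{6}
$$

At fixed trap frequencies $\hat r$ is of order $M^{-1/2}$. We therefore expand

$$
\hat H=\hat H_S+\hat H_B-\sum_\xi\hat r_\xi\hat F_\xi+\frac12\sum_{\xi,\xi'}\hat r_\xi\hat r_{\xi'}\hat G_{\xi\xi'}+\dots \tag{7}
$$

Here $\hat H_B$, $\hat F_\xi$ and $\hat G_{\xi\xi'}$ are the sums over all atoms of $h$, $F_\xi$ and $\partial_\xi\partial_{\xi'}V$. The bath Hamiltonian contains the full potential, so no expansion in $V$ is made.

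### B. Validity requirements

(a) *Heavy ion.* We keep the leading order in $m/M$ at fixed trap frequencies, potential and state of the gas. The Lamb-Dicke expansion parameter is $(m/M)\varepsilon/\omega$, with $\varepsilon$ the largest relevant atomic energy.

(b) *Ideal reservoir.* As in the trapped-ion equations of Ref. [9], the gas is homogeneous far from the ion and non-interacting. Its scattering states have Bose, Boltzmann or Fermi occupations $n(\varepsilon)$ at temperature $T$. A condensate of density $n_0$ may occupy $\psi_{\mathbf 0}$.

(c) *Bare ion.* Bound levels $\varepsilon_b$ of $h$, if present, remain empty. Capture into levels many times deeper than $\Omega$ is suppressed by the decay of $c_s$. For shallower levels, captured atoms must be removed quickly compared with the cooling. We exclude the coincidences $\varepsilon_b=-|\omega_s|$.

The master equation is derived by the usual second-order method for open systems [19]. The results of Sec. V are exact consequences of that equation.

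### C. Markovian master equation

Rotational symmetry gives $\langle\hat F_\xi\rangle=0$ and removes all correlations between different directions. In the interaction picture, the linear term of Eq. (7) contributes

$$
\dot{\hat\rho}=-\int_0^\infty d\tau\,\Big\{\langle\hat F(\tau)\hat F\rangle\,[\hat r(t),\hat r(t-\tau)\hat\rho]+{\rm H.c.}\Big\}. \tag{8}
$$

At the same order $1/M$, the quadratic term contributes only the Hamiltonian $\langle\hat G\rangle\hat r^2/2$.

Inserting Eq. (6) produces terms that oscillate at $(s-s')\Omega$ or at $2\omega+(s+s')\Omega$. The latter frequencies never vanish. Since $\hat\rho$ changes at a rate of order $1/M$, all oscillating terms average out, and we obtain

$$
\dot{\hat\rho}=-i\,\delta\omega\,[\hat A^\dagger\hat A,\hat\rho]+W_\downarrow\mathcal D[\hat A]\hat\rho+W_\uparrow\mathcal D[\hat A^\dagger]\hat\rho,\qquad
W_{\downarrow,\uparrow}=\frac1{2M\nu}\sum_sc_sS(\pm\omega_s). \tag{9}
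$$

Here $\mathcal D[\hat A]\hat\rho=\hat A\hat\rho\hat A^\dagger-\{\hat A^\dagger\hat A,\hat\rho\}/2$ and $S(\varpi)=\int dt\,e^{i\varpi t}\langle\hat F(t)\hat F\rangle$. The Lamb shift $\delta\omega$ does not affect the populations.

By Wick's theorem, transitions between scattering states contribute

$$
2\pi\int d\varepsilon\,n(\varepsilon)[1+\zeta n(\varepsilon+\varpi)]\,K(\varepsilon,\varepsilon+\varpi)
$$

to $S(\varpi)$, with $\zeta=1,0,-1$ for Bose, Boltzmann and Fermi statistics. With $N(\varpi)=(e^{\varpi/T}-1)^{-1}$, all three occupations satisfy

$$
n(\varepsilon)[1+\zeta n(\varepsilon+\varpi)]=[n(\varepsilon)-n(\varepsilon+\varpi)][1+N(\varpi)].
$$

For $\varpi>0$ it follows that

$$
S(\varpi)=2J(\varpi)[1+N(\varpi)],\qquad S(-\varpi)=2J(\varpi)N(\varpi)+2J_b(\varpi), \tag{10}
$$

where

$$
J(\varpi)=\pi\int_0^\infty d\varepsilon\,[n(\varepsilon)-n(\varepsilon+\varpi)]K(\varepsilon,\varepsilon+\varpi)+\pi n_0\lim_{\varepsilon\to0}\frac{K(\varepsilon,\varepsilon+\varpi)}{\varrho(\varepsilon)}. \tag{11}
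$$

Capture into empty bound levels gives

$$
J_b(\varpi)=\pi\sum_{b:\ \varepsilon_b+\varpi>0}\Big[n(\varepsilon)\varrho(\varepsilon)\,\overline{|\langle b|F_\xi|\psi_{\mathbf k}\rangle|^2}\Big]_{\varepsilon=\varepsilon_b+\varpi}. \tag{12}
$$

Both $J$ and $J_b$ are nonnegative and *linear* in the occupations. Their form does not depend on the statistics.

## IV. Stationary state and ion energy

Equation (9) has a stationary state when

$$
\mathcal R\equiv\frac{W_\uparrow}{W_\downarrow}=\frac{\mathcal H+\mathcal N}{\mathcal C+\mathcal N}<1. \tag{13}
$$

The cooling, heating and thermal terms are

$$
\begin{aligned}
\mathcal C&=\sum_{s\ge0}c_sJ(\omega_s)+\sum_{s<0}c_sJ_b(|\omega_s|),\\
\mathcal H&=\sum_{s<0}c_sJ(|\omega_s|)+\sum_{s\ge0}c_sJ_b(\omega_s),\\
\mathcal N&=\sum_sc_sJ(|\omega_s|)N(|\omega_s|).
\end{aligned} \tag{14}
$$

The sidebands $s<0$ heat the ion even at $T=0$, because one rf quantum can create a phonon together with an excitation of the gas.

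As for any linearly damped parametric oscillator [11,12], the stationary phonon distribution is geometric, with ratio $\mathcal R$. From $\hat P=M\,d\hat r/dt$ and Eq. (6), the mean phonon number and the rf-averaged kinetic energy are

$$
\bar n=\frac{\mathcal R}{1-\mathcal R},\qquad E_{\rm kin}=\Big(\bar n+\frac12\Big)\frac{\sum_sc_s\omega_s^2}{2\nu}. \tag{15}
$$

Comparing coolants thus amounts to comparing $\mathcal R$. By a *Fermi sea* we mean a Fermi gas at $T=0$. For Fermi energy $\mu=k_F^2/2m$, and with $x_+=\max(x,0)$, its spectrum is

$$
J_\mu(\varpi)=\pi\int_{(\mu-\varpi)_+}^{\mu}d\varepsilon\,K(\varepsilon,\varepsilon+\varpi). \tag{16}
$$

## V. Results

### A. The optimal coolant

**Result 1.** *Fix the potential, the atomic mass and a trap direction. Let a gas at $T>0$ give a stationary phonon number $\bar n$.*

*(a) If it is a Bose gas, some Boltzmann gas at a temperature $T'\le T$ gives a strictly smaller value.*

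*(b) If it is a Boltzmann or Fermi gas, then for every $0\le T'<T$ some Fermi gas at temperature $T'$ gives a strictly smaller value.*

*A pure condensate gives the same value as a Fermi sea with $\mu\to0$. Hence*

$$
\inf_{\text{statistics},\ T,\ \text{density}}\bar n=\inf_{\mu>0}\bar n_{\rm Fermi\ sea}(\mu). \tag{17}
$$

*Proof.* Suppose that the occupations are a superposition, with nonnegative weight $w(d\lambda)$, of those of gases $\lambda$ at temperatures $T_\lambda\le T$. By linearity, $\mathcal C=\int w\,\mathcal C_\lambda$ and $\mathcal H=\int w\,\mathcal H_\lambda$. Since $N$ increases with temperature, $\mathcal N>\int w\,\mathcal N_\lambda$ as soon as colder components contribute to $J$. Equation (13) and $\mathcal R<1$ then give

$$
0=\mathcal H-\mathcal R\mathcal C+(1-\mathcal R)\mathcal N>\int w(d\lambda)\,\big[\mathcal H_\lambda+\mathcal N_\lambda-\mathcal R(\mathcal C_\lambda+\mathcal N_\lambda)\big]. \tag{18}
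$$

The bracket is negative for some $\lambda$, and for that component $\mathcal R_\lambda<\mathcal R$.

Next, consider a Boltzmann gas with $T'\to0$ or a Fermi sea with $\mu\to0$. Per unit density, $\varrho(\varepsilon)n(\varepsilon)$ concentrates at $\varepsilon=0$, and the occupations at any fixed positive energy vanish at least exponentially. By the assumptions on $K$, the quantities (14) per unit density converge to those of a pure condensate.

For (a), a Bose gas of fugacity $z$ consists of the Boltzmann components $z^je^{-j\varepsilon/T}$, $j\ge1$, and possibly a condensate. If Eq. (18) selects the condensate, a sufficiently cold Boltzmann gas also has a ratio below $\mathcal R$.

For (b), let $\Phi_T(x)=(e^{x/T}+1)^{-1}$ and $\theta=\pi T'/T$. Then

$$
\begin{aligned}
e^{-\varepsilon/T}&=\frac{\sin\theta}{\pi T'}\int_{-\infty}^{\infty}d\mu\,e^{-\mu/T}\,\Phi_{T'}(\varepsilon-\mu),\\
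\Phi_T(\varepsilon-\mu_0)&=\frac{\sin\theta}{2\pi T'}\int_{-\infty}^{\infty}d\mu\,\frac{\Phi_{T'}(\varepsilon-\mu)}{\cosh[(\mu-\mu_0)/T]+\cos\theta}.
\end{aligned} \tag{19}
$$

The first identity is Euler's integral $\int_0^\infty t^{p-1}dt/(1+t)=\pi/\sin\pi p$. The second follows by differentiation and Fourier transformation. Indeed, $-\Phi_T'$ has the transform $\pi Tt/\sinh\pi Tt$, and the weight, centred at $\mu_0$, has the transform $T\sinh(\pi T't)/[T'\sinh(\pi Tt)]$ [20]. Both weights are positive, including their limits for $T'\to0$, so Eq. (18) applies. ∎

Consider a linear trap with $a_x=a_y$, $q_x=-q_y$ and $q_z=0$. Both radial modes have the same $\mathcal R$. Without capture, a damped axial mode has $\bar n_z=N(\omega_z)$, which vanishes for a Fermi sea. Equation (17) then also holds for the total kinetic energy.

The proof applies to the Born kernel as well. It also shows that the phonon number in a Fermi gas, once optimised over the density, never decreases with temperature. In the heavy-ion limit, a minimum at $T>0$ such as the one found in Ref. [9] therefore signals a non-optimal density.

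### B. Fixed scattering length

We define the trap constants

$$
b_\pm=\sum_{\pm s>0}c_s\Big|\frac{\omega_s}{\omega}\Big|^{3/2},\qquad d_-=\sum_{s<0}c_s\Big|\frac{\omega_s}{\omega}\Big|. \tag{20}
$$

*Condensate.* Equations (2) and (11) give

$$
J_{\rm BEC}(\varpi)=\frac{2\pi n_0\,a(0)^2}{3m}(2m\varpi)^{3/2},\qquad\mathcal R_{\rm BEC}=\frac{b_-}{1+b_+}. \tag{21}
$$

This ratio is the same for every s-wave interaction with $a(0)\neq0$, resonant or not.

*Fermi sea.* A superscript 0 denotes weak scattering, $|f|^2\to a^2$. The integrand of Eq. (16) is then proportional to the derivative of $[\varepsilon(\varepsilon+\varpi)]^{3/2}$, so that

$$
J^0_\mu(\varpi)=\frac{2k_F^4a^2}{3\pi}\,\varpi\,g\Big(\frac\varpi\mu\Big),\qquad g(x)=\frac{(1+x)^{3/2}-(1-x)_+^{3/2}}{3x}. \tag{22}
$$

As a check, $J^0_\mu/\varpi$ tends for $\varpi\to0$ to the kinetic-theory friction coefficient $4\pi a^2k_Fn_{\rm t}$, with density $n_{\rm t}=k_F^3/6\pi^2$.

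**Result 2.** *Let $a<0$ be constant and of any magnitude. If $b_-<1$, every Bose or Boltzmann gas satisfies*

$$
\mathcal R\ge\frac{b_-}{1+b_++b_-}\Big[1+\frac4{\ln(1/b_-)}\Big]^{-3/2}. \tag{23}
$$

*Every Fermi sea satisfies*

$$
\frac16\mathcal R^0_\mu\le\mathcal R_\mu\le6\mathcal R^0_\mu,\qquad\mathcal R^0_\mu\ge\frac{\sqrt3}2\,\frac{d_-}{1+b_+}. \tag{24}
$$

*For $a_\xi=0$ and $q=|q_\xi|\to0$, the optima over all temperatures and densities are*

$$
\inf\bar n_{\rm Bose}\simeq2^{-7/4}\sqrt q,\qquad\inf\bar n^0_{\rm Fermi}\simeq\frac{\sqrt6}{16}\,q. \tag{25}
$$

*They are attained asymptotically by a pure condensate and by a Fermi sea with $\mu=\Omega/2$.*

The proof is given in Appendix B. By Eq. (24), the fermionic optimum remains of order $q$ all the way to unitarity. The advantage of fermions therefore grows without bound, as $q^{-1/2}$. Pauli pressure supplies fast atoms without thermal noise, which flattens the spectrum from $\varpi^{3/2}$ to roughly $\varpi$ and reduces the relative weight of the heating sideband.

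### C. Gases at equal temperature

For the pseudopotential, the ordering observed in Ref. [9] can be proved without optimising the density.

**Result 3.** *For weak scattering and $a_\xi=0$, let $q\to0$ at fixed $\omega$, density and $T>0$. Then*

$$
\bar n=N(\omega)+\frac{b_-}{Y}+o(\sqrt q),\qquad Y_{\rm Fermi}>Y_{\rm Boltzmann}>Y_{\rm Bose}>1, \tag{26}
$$

*where $Y=Y(\omega)$ is defined in Eq. (C1). The inequalities hold at every common temperature and for arbitrary densities.*

The proof is given in Appendix C. For a cold Boltzmann gas $Y\simeq1+15T/4\omega$, while $N(\omega)$ is exponentially small. The leading terms of Eq. (26) thus have a minimum at nonzero temperature.

### D. Fermi sea near a narrow resonance

We now use the interaction (4) and choose

$$
\omega<\mu<\varepsilon_r<\min(\mu+\omega,\ \Omega-\omega). \tag{27}
$$

This is possible throughout the first stability region, since $\omega<\Omega/2$.

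With this choice the resonance is empty. An atom at the occupied energy $\varepsilon_r-\omega$ reaches it by absorbing a phonon, and then leaves above the Fermi surface. A heating process gives the atom at least the energy $\Omega-\omega$ and overshoots the resonance, even from the bottom of the Fermi sea. Only the cooling is resonant.

**Result 4.** *Let $\Gamma=2k_F\gamma_0$ be the resonance width at the Fermi energy, and let $\Delta=\min(\varepsilon_r-\mu,\ \Omega-\omega-\varepsilon_r)$. If Eq. (27) holds and $\Gamma\le2\Delta$, the Fermi sea gives*

$$
\mathcal R\le\frac{8\mu\,\Xi}{3\Gamma}\Big(k_F|a_{\rm bg}|+\frac\Gamma{2\Delta}\Big)^2,\qquad\Xi=\sum_{s<0}c_s\Big(\frac{\mu+|\omega_s|}{\mu-\omega}\Big)^{3/2}. \tag{28}
$$

*For $a_{\rm bg}=0$ this reads $\mathcal R\le2\mu\Xi\Gamma/3\Delta^2$, so $\bar n\to0$ as $\Gamma\to0$ in a fixed trap. For $0<k_F|a_{\rm bg}|\le1$, the choice $\Gamma=2\Delta k_F|a_{\rm bg}|$ gives $\mathcal R\le16\mu\Xi\,k_F|a_{\rm bg}|/3\Delta$.*

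*Proof.* For $s<0$, the energies in Eq. (16) satisfy $\varepsilon\le\varepsilon_r-\Delta$ and $\varepsilon'=\varepsilon+|\omega_s|\ge\varepsilon_r+\Delta$. At both energies $|f|\le|a_{\rm bg}|+\gamma_0/\Delta$. Integrating as for Eq. (22) gives

$$
J_\mu(|\omega_s|)\le\frac{4m}{9\pi}\Big(k_F|a_{\rm bg}|+\frac\Gamma{2\Delta}\Big)^2\sqrt\mu\,(\mu+|\omega_s|)^{3/2}. \tag{29}
$$

For the secular frequency we keep only the second term of Eq. (2):

$$
J_\mu(\omega)\ge\frac{2m}{3\pi}\int_\mu^{\mu+\omega}d\varepsilon'\,\frac{(\varepsilon'-\omega)^{3/2}}{\sqrt{\varepsilon'}}\sin^2\delta(\varepsilon')\ \ge\ \frac{m\Gamma}{6\pi}\,\frac{(\mu-\omega)^{3/2}}{\sqrt\mu}. \tag{30}
$$

To obtain the last step, restrict the integral to $\varepsilon_r-\Gamma/2\le\varepsilon'\le\varepsilon_r$. There the two terms of Eq. (4) are nonpositive, so $k'|a(\varepsilon')|\ge2k_F\gamma_0/\Gamma=1$ and $\sin^2\delta\ge1/2$. The remaining factor increases with $\varepsilon'$. Equation (28) follows from $\mathcal R=\mathcal H/\mathcal C\le\mathcal H/J_\mu(\omega)$. ∎

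*Narrow limit.* For $a_{\rm bg}=0$ and $\gamma_0\to0$ we have $|f|^2\simeq(\pi\gamma_0/k)\,\delta(\varepsilon-\varepsilon_r)$ near the resonance and $|f|^2\simeq\gamma_0^2/(\varepsilon-\varepsilon_r)^2$ away from it. Hence $\mathcal C\simeq\gamma_0[2m(\varepsilon_r-\omega)]^{3/2}/3$, and

$$
\bar n\simeq\frac{\Gamma}{2\pi\sqrt\mu\,(\varepsilon_r-\omega)^{3/2}}\sum_{s<0}c_s\int_0^\mu d\varepsilon\,\sqrt{\varepsilon\varepsilon'}\Big[\frac{\varepsilon'}{(\varepsilon_r-\varepsilon)^2}+\frac{\varepsilon}{(\varepsilon'-\varepsilon_r)^2}\Big], \tag{31}
$$

with $\varepsilon'=\varepsilon+|\omega_s|$.

The price is a slower cooling rate, $W_\downarrow\simeq(m/3M)\,\Gamma\,(\varepsilon_r-\omega)^{3/2}/(\nu\sqrt\mu)$. The Markov condition $W_\downarrow\ll\Gamma$ does not depend on $\Gamma$, so narrowing the resonance does not violate it.

*Temperature dependence.* In the same limit, a Fermi gas at $T>0$ with chemical potential $\mu$ has

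$$
S(\varpi)\propto n_r[1-n(\varepsilon_r+\varpi)](\varepsilon_r+\varpi)_+^{3/2}+(1-n_r)\,n(\varepsilon_r-\varpi)(\varepsilon_r-\varpi)_+^{3/2},
$$

where $n_r=n(\varepsilon_r)$. At $\varpi=-\omega_s$ the second term vanishes for $s<0$, and its occupation factor is at most $n_r$ for $s\ge0$. At $\varpi=\omega$ we have $n(\varepsilon_r-\omega)\ge1/2$. Therefore

$$
\lim_{\Gamma\to0}\mathcal R\le4\,e^{-(\varepsilon_r-\mu)/T}\sum_sc_s\Big(\frac{\varepsilon_r+|\omega_s|}{\varepsilon_r-\omega}\Big)^{3/2}. \tag{32}
$$

The remaining excitation is thermally activated.

*Example.* The Mathieu parameters $a_\xi=-0.001$ and $q=0.2$ of Ref. [9] give $\Omega/\omega\simeq14.4$, $c_{-1}\simeq3.34\times10^{-3}$ and $c_1\simeq1.91\times10^{-3}$. Inserting these values in the formulas above yields:

| Coolant | Equation | $\bar n$ |
|---|---|---|
| Pure condensate, any s-wave interaction | (21) | $0.17$ |
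| Fermi sea, weak scattering, $\mu=\Omega/2$ | (22) | $0.039$ |
| Fermi sea, $\mu=5\omega$, $\varepsilon_r=5.5\omega$, $a_{\rm bg}=0$, $\Gamma\to0$ | (31) | $<0.01\,\Gamma/\omega$ |

For the last entry, the numerators in Eq. (31) were bounded by their values at $\varepsilon=\mu$.

## VI. Summary of the main results and conclusions

We have derived the master equation (9) for a heavy ion in a quantum gas without the Born approximation in the atom-ion potential. The advantage of fermions, seen numerically in Ref. [9], becomes the general optimality statement (17). Its size for a fixed scattering length is given by Eq. (25), and the ordering at equal temperature by Eq. (26). Equation (28) shows that, within this theory, the trap imposes no positive lower bound on the phonon number that holds for all interactions. Micromotion heating still occurs, in agreement with Ref. [6], but its rate is of order $\Gamma^2$, while the cooling rate is of order $\Gamma$.

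The results have three limitations.

1. All limits are taken after $m/M\to0$. For Li/Yb$^+$ at $q=0.2$, the parameter $(m/M)\Omega/\omega$ is about $0.5$. Quantitative predictions for that pair require recoil corrections, which we have not derived.
2. Result 1 covers the polarisation potential under requirement (c), but Results 2–4 use s-wave models. These describe real atoms only when $\Omega$ and the atomic energies lie well below the p-wave barrier $E^\star$ [1]. At higher frequencies the full kernel (1) must be used, and the long-range tail adds to the background scattering.
3. Excess micromotion, electric-field noise and three-body processes are not included.

A natural next step is to evaluate Eq. (1) for the observed Li/Ba$^+$ resonances [3,4] and to look for one that can be tuned into the window (27).

## Appendix A: Force kernel of an s-wave scatterer

For a zero-range interaction, $\psi_{\mathbf k}=e^{i\mathbf k\cdot\mathbf x}+f(\varepsilon)e^{ikx}/x$ in the open channel. A closed-channel molecule moves with the ion and is unaffected by a translation of the free atom. In both models, therefore,

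$$
\langle\psi_{\mathbf k'}|F_\xi|\psi_{\mathbf k}\rangle=i(\varepsilon-\varepsilon')\langle\psi_{\mathbf k'}|p_\xi|\psi_{\mathbf k}\rangle,
$$

where $p_\xi$ acts only in the open channel.

For $k\ne k'$ the term with two plane waves vanishes. The term with two spherical waves vanishes by parity. The mixed terms follow from $\int d^3x\,e^{-i\mathbf k'\cdot\mathbf x}e^{ikx}/x=4\pi/(k'^2-k^2)$, and give

$$
\langle\psi_{\mathbf k'}|F_\xi|\psi_{\mathbf k}\rangle=-\frac{2\pi i}{m}\big[k'_\xi f(\varepsilon)-k_\xi f^*(\varepsilon')\big]. \tag{A1}
$$

The angular average removes the interference term and replaces $k_\xi^2$ by $k^2/3$, and likewise for $k'$. Multiplication by $\varrho(\varepsilon)\varrho(\varepsilon')$ yields Eq. (2).

## Appendix B: Bounds at fixed scattering length

We write $\sigma(\varepsilon)=|f(\varepsilon)|^2$. For constant $a$, $\sigma$ decreases and $\varepsilon\sigma$ increases. We also use Chebyshev's integral inequality: reweighting a probability distribution by an increasing function raises the mean of any increasing function. Reversing either monotonicity reverses the conclusion.

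### 1. Bose and Boltzmann gases

The right-hand side of Eq. (23) is below both 1 and $\mathcal R_{\rm BEC}$. By Result 1(a), it suffices to treat a Boltzmann gas.

For $\varpi>0$ this gas has $S(\varpi)\propto\int d\varepsilon\,e^{-\varepsilon/T}\tilde K$ and $S(-\varpi)=e^{-\varpi/T}S(\varpi)$. Here $\tilde K=\sqrt{\varepsilon\varepsilon'}\,[\varepsilon'\sigma(\varepsilon)+\varepsilon\sigma(\varepsilon')]$ with $\varepsilon'=\varepsilon+\varpi$. Both terms of $\tilde K/\varpi^{3/2}$ decrease with $\varpi$. Since $|\omega_s|\ge\omega$, this implies

$$
\sum_sc_sS(\omega_s)\le\sum_sc_sS(|\omega_s|)\le(1+b_++b_-)\,S(\omega). \tag{B1}
$$

Moreover,

$$
\varpi^{3/2}\le\frac{\tilde K}{\sqrt\varepsilon\,\sigma(\varepsilon)}\le(\varpi+2\varepsilon)^{3/2}. \tag{B2}
$$

We normalise $S$ so that it is the mean of the middle expression under the probability weight proportional to $\sqrt\varepsilon\,\sigma(\varepsilon)e^{-\varepsilon/T}$. Since $\sigma$ decreases, $\langle\varepsilon^2\rangle\le15T^2/4$. The Jensen and Minkowski inequalities then give

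$$
\varpi^{3/2}\le S(\varpi)\le\big(\varpi+2\langle\varepsilon^2\rangle^{1/2}\big)^{3/2}\le(\varpi+4T)^{3/2}.
$$

Keeping the terms $s\le0$ in $W_\uparrow$ and using Eq. (B1), we find

$$
\mathcal R\ge\frac{e^{-\omega/T}+b_-(1+4T/\omega)^{-3/2}}{1+b_++b_-}. \tag{B3}
$$

If $T\ge\omega/\ln(1/b_-)$, the first term of the numerator is at least $b_-$. Otherwise the second is at least $b_-[1+4/\ln(1/b_-)]^{-3/2}$. This proves Eq. (23).

### 2. Fermi seas

For $x\le1$, $g(x)$ is the mean of the concave function $\sqrt{1+t}$ over $[-x,x]$, so it decreases from $g(0)=1$. For $x\ge1$ we have $g'/g=(x-2)/[2x(1+x)]$. Thus $g$ decreases to its minimum $g(2)=\sqrt3/2$ and then increases, while $g(x)/\sqrt x$ decreases everywhere. For $x'\ge x$ it follows that

$$
\frac{\sqrt3}2\le\frac{g(x')}{g(x)}\le\sqrt{\frac{x'}x}. \tag{B4}
$$

Hence $\mathcal H\ge(\sqrt3/2)\,d_-J_\mu^0(\omega)$ and $\mathcal C\le(1+b_+)J_\mu^0(\omega)$. This is the second part of Eq. (24).

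For arbitrary $a$, the energies in Eq. (16) obey $\varepsilon\le\mu\le\varepsilon'$. We claim that

$$
\frac12\le\frac{a^2J_\mu(\varpi)}{\sigma(\mu)J^0_\mu(\varpi)}\le3. \tag{B5}
$$

The lower bound follows from $\sigma(\varepsilon)\ge\sigma(\mu)$ and $\varepsilon'\ge(\varepsilon+\varepsilon')/2$.

For the upper bound we use $\sigma(\varepsilon')\le\sigma(\mu)$ and $\sigma(\varepsilon)\le\sigma(\mu)\mu/\varepsilon$. The mean of $\mu/\varepsilon$ on $[0,\mu]$ with weight $\sqrt\varepsilon$ equals 3. The actual weight has the additional increasing factor $\varepsilon'^{3/2}\Theta(\varepsilon'-\mu)$, which can only lower this mean. Equation (B5) holds at all frequencies and gives the first part of Eq. (24).

### 3. Small $q$

For $a_\xi=0$, the continued-fraction solution of the Mathieu equation [18] gives $\omega\simeq q\Omega/2\sqrt2$ and $c_{\pm1}\simeq q^2/16$. Higher sidebands contribute at relative order $q^2$. Consequently,

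$$
b_\pm\simeq2^{-7/4}\sqrt q,\qquad d_-\simeq\frac{\sqrt2}{8}\,q. \tag{B6}
$$

Equations (21) and (23) then agree to leading order, which proves the bosonic part of Eq. (25). At $\mu=\Omega/2$ we have $g(\omega/\mu)\to1$ and $g(|\omega_{\pm1}|/\mu)\to\sqrt3/2$, so the lower bound in Eq. (24) is attained asymptotically. Result 1 extends this bound to all temperatures and completes the proof.

## Appendix C: Ordering at equal temperature

Any of the occupations can be written as $n(\varepsilon)=\int_\varepsilon^\infty d\mu\,[-n'(\mu)]$, a superposition of Fermi seas. Dividing by the spectrum (21) of a condensate with the same total density, Eq. (22) gives

$$
Y(\varpi)\equiv\frac{J^0(\varpi)}{J_{\rm BEC}(\varpi)}=\int P(d\mu)\,y\Big(\frac\mu\varpi\Big),\qquad y(x)=(x+1)^{3/2}-(x-1)_+^{3/2}. \tag{C1}
$$

The probability measure $P$ has a density proportional to $-\mu^{3/2}n'(\mu)$, together with a point mass at $\mu=0$ equal to the condensate fraction. The function $y$ increases strictly from $y(0)=1$.

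Relative to a Boltzmann gas, this density carries the factor $(1+ze^{-\mu/T})^{-2}$ for fermions and $(1-ze^{-\mu/T})^{-2}$ for bosons. The first factor increases strictly with $\mu$ and the second decreases strictly. A condensate lowers the mean further. Chebyshev's inequality gives the ordering in Eq. (26) for arbitrary fugacities.

As $q\to0$ at fixed $\omega$, we have $\Omega\to\infty$. Thus $Y(|\omega_s|)\to1$ and $N(|\omega_s|)\to0$ uniformly for $s\neq0$. In units of $J_{\rm BEC}(\omega)$, and up to terms $o(\sqrt q)$,

$$
\mathcal H=b_-,\qquad\mathcal C=Y(\omega)+b_+,\qquad\mathcal N=Y(\omega)N(\omega).
$$

Since $b_+-b_-=o(\sqrt q)$, the relation $\bar n=(\mathcal H+\mathcal N)/(\mathcal C-\mathcal H)$ yields Eq. (26).

## References

[1] M. Tomza *et al.*, Rev. Mod. Phys. **91**, 035001 (2019).

[2] T. Feldker *et al.*, Nat. Phys. **16**, 413 (2020).

[3] P. Weckesser *et al.*, Nature **600**, 429 (2021).

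[4] J. Siemund *et al.*, arXiv:2606.26995.

[5] M. Cetina, A. T. Grier, and V. Vuletić, Phys. Rev. Lett. **109**, 253201 (2012).

[6] E. Trimby *et al.*, arXiv:2109.15195.

[7] S. Chowdhury, R. Shi, and J. Pérez-Ríos, arXiv:2610.09268.

[8] M. Krych and Z. Idziaszek, Phys. Rev. A **91**, 023430 (2015).

[9] L. Oghittu, M. Johannsen, R. Gerritsma, and A. Negretti, arXiv:2109.03143; Phys. Rev. A **104**, 053314 (2021).

[10] L. Oghittu *et al.*, arXiv:2404.05347.

[11] S. Kohler, T. Dittrich, and P. Hänggi, Phys. Rev. E **55**, 300 (1997).

[12] O. R. Diermann, H. Frerichs, and M. Holthaus, arXiv:1911.12272; O. R. Diermann and M. Holthaus, arXiv:1911.12563.

[13] E. G. d'Agliano, P. Kumar, W. Schaich, and H. Suhl, Phys. Rev. B **11**, 2122 (1975).

[14] T. Ohmura and H. Ohmura, Phys. Rev. **121**, 513 (1961); A. Dalgarno and N. F. Lane, Astrophys. J. **145**, 623 (1966).

[15] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

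[16] L. Mathey, E. Tiesinga, P. S. Julienne, and C. W. Clark, Phys. Rev. A **80**, 030702(R) (2009); S. Zippilli, G. Morigi, and A. Bachtold, Phys. Rev. Lett. **102**, 096804 (2009).

[17] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[18] D. Leibfried, R. Blatt, C. Monroe, and D. Wineland, Rev. Mod. Phys. **75**, 281 (2003).

[19] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[20] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Sec. 3.983. We use $\int_{-\infty}^{\infty}dx\,e^{ixv}\sin\theta/(\cosh x+\cos\theta)=2\pi\sinh(\theta v)/\sinh(\pi v)$ for $0<\theta<\pi$.
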